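\documentclass[12pt]{amsart}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Low disorder delocalization on the regular tree]{A short proof of low disorder delocalization on the regular tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Drogin--Smart that the weakly disordered Anderson model on the tree of degree $K+1$ has purely absolutely continuous spectrum for $|E| < K+1-\ep$. Their Green's function estimate is obtained from the Cauchy--Schwarz inequality and one induction. The argument needs only two moments of the potential, covers the whole upper half-plane, and improves the rate.
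\end{abstract}

\maketitle

\section{Introduction}

\subsection{Delocalization results}

At low disorder, the Anderson model on a regular tree stays delocalized well beyond the spectrum of the adjacency operator. Drogin--Smart \cite{DS} proved this for all energies up to the localization threshold, by showing that the Green's function concentrates uniformly in the energy. This paper gives a simpler proof of their results.

Write $\T$ for the infinite tree in which every vertex has $K+1 \geq 3$ neighbors and $A$ for its adjacency operator. Consider
\begin{equation*}
H = A - V \quad \mbox{on } \ell^2(\T),
\end{equation*}
where the values $V(p)$ of the potential are independent copies of a real random variable $h$. The hypotheses are that, for some $\beta > 0$ and $L \geq 1$,
\begin{equation}
\label{e.moment}
\E h^2 \leq \beta^2
\end{equation}
and
\begin{equation}
\label{e.regularity}
\frac{\P(|h - x| < t)}{t} \leq L \, \frac{\P(|h - x| < s)}{s} \quad \mbox{for } x \in \R \mbox{ and } 0 < t < s < \beta.
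\end{equation}
In \cite{DS} the two results below are proved with the stronger bound $\E h^4 \leq \beta^4$ in place of \eqref{e.moment}.

\begin{theorem}
\label{t.spectral}
Let $\ep > 0$. If $\beta$ is below a positive threshold determined by $(K,L,\ep)$, then the spectrum of $H$ is almost surely purely absolutely continuous in $\{ |E| < K+1-\ep \}$ and pure point in $\{ |E| > K+1+\ep \}$.
\end{theorem}

\begin{corollary}
\label{c.dynamical}
If $|h| \leq \beta$ and $\beta$ is below a positive threshold determined by $(K,L)$, then, almost surely, $(e^{itH} f)(p) \to 0$ as $t \to \pm\infty$ for all $f \in \ell^2(\T)$ and $p \in \T$.
\end{corollary}

The pure point half of Theorem \ref{t.spectral} is due to Aizenman \cite{A}. Klein \cite{K} proved the absolutely continuous half on compact subsets of $(-2\sqrt K, 2\sqrt K)$, and Froese--Hasler--Spitzer \cite{FHS} found a proof by hyperbolic geometry when $K = 2$. In the same range, Aizenman--Sims--Warzel \cite{ASW} used fluctuation bounds to show that some absolutely continuous spectrum persists. Aizenman--Warzel \cite{AW} discovered absolutely continuous spectrum outside this range, and Drogin--Smart \cite{DS} completed the picture.

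Two recent notes give shorter arguments inside the free spectrum. Jak\v{s}i\'c--Last--Warzel \cite{JLW} obtain an absolutely continuous component. Jak\v{s}i\'c--Last \cite{JL} obtain purity from a qualitative version of the elliptic argument of \cite{DS}. Neither note treats the edges $\pm 2 \sqrt K$ or the energies beyond them.

\subsection{The Aizenman--Warzel criterion}

For $z = E + i \eta$ in the upper half-plane $\H$, the punctured Green's function $G^p_z$ is the resolvent at $z$ of the restriction of $H$ to $\T \setminus \{ p \}$. The Lyapunov exponent is
\begin{equation*}
\lambda_z = \E \log |G^p_z(q,q)|,
\end{equation*}
where $p \sim q$ are neighbors. As in \cite{DS}, the one outside result needed for delocalization is the following.

\begin{theorem}[Aizenman--Warzel \cite{AW}]
\label{t.criterion}
Assume \eqref{e.moment} and \eqref{e.regularity}. If
\begin{equation*}
\E \log |G^p_{E + i0}(q,q)| > - \log K
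\end{equation*}
for almost every $E$ in an interval $I$, then $H$ almost surely has no singular spectrum in $I$.
\end{theorem}

This is Theorem 2.1 and Proposition 2.2 of \cite{AW}, transferred from the rooted tree to $\T$ as in Section 2.5 there. Their hypotheses are a moment of positive order, a bounded density, and the limit $t \to 0$ of \eqref{e.regularity}. The criterion leaves the problem of bounding the Lyapunov exponent from below.

\subsection{Green's function estimates}

When $V = 0$, the value of $G^p_z(q,q)$ is the unique $w_z \in \H$ with
\begin{equation}
\label{e.w}
w_z = \frac{-1}{K w_z + z}.
\end{equation}
The lower bound comes from comparison with this value.

\begin{theorem}
\label{t.green}
There are $\alpha, \delta > 0$ determined by $(K,L)$ for which
\begin{equation*}
\P \big( |G^p_z(q,q) - w_z| > \beta^{1/8} |w_z| \big) \leq \alpha \beta^{1/16} |w_z|
\end{equation*}
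whenever $\beta < \delta$, $z \in \H$, and $p \sim q$.
\end{theorem}

This contains the main estimate of \cite{DS}, in which both exponents are $1/20$ and $\eta < \beta^2$.

\subsection{The self-consistent equation}

Fix $z = E + i \eta \in \H$ and write $w = w_z$. Label the neighbors of a vertex $p$ by $p_0, \dots, p_K$ and put $h = V(p)$, $g_0 = G^{p_0}_z(p,p)$, and $g_k = G^p_z(p_k,p_k)$ for $k \geq 1$. The variables $g_0, \dots, g_K \in \H$ share one law and are bounded by $\eta^{-1}$, while $g_1, \dots, g_K, h$ are independent. The Schur complement formula reads
\begin{equation}
\label{e.selfconsistent}
g_0 = \frac{-1}{g_1 + \cdots + g_K + h + z}.
\end{equation}
Subtracting the reciprocals of \eqref{e.w} and \eqref{e.selfconsistent} gives
\begin{equation}
\label{e.difference}
g_0 - w = w g_0 u, \quad \mbox{where } u = \sum_{k=1}^K (g_k - w) + h.
\end{equation}

The imaginary part of \eqref{e.w} is $\Im w = |w|^2 (K \Im w + \eta)$, so $K |w|^2 < 1$. The proof of Theorem \ref{t.green} has two cases, according to whether $K|w|^2$ is close to $1$.

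If it is close, which covers both the elliptic and parabolic regimes of \cite{DS}, the idea is to reweight the probability measure by $1/\Im g_0$. Expanding one square shows that $g_0$ is near $w$ under the new measure. Expanding a second square shows that the weight is almost constant. This replaces the hyperbolic distance estimates and the variance and pair concentration arguments of \cite{DS,JL}. The function $|g - w|^2/\Im g$ and the use of its convexity come from \cite{FHS}. Deducing concentration of $\Im g_0$ from near equality in Jensen's inequality is an idea of \cite{ASW}, where the logarithm plays the role of the reciprocal.

If it is not close, the recursion contracts near $w$. Here the strategy of propagating a tail bound through the recursion is taken from \cite{DS}. Stating the bound in terms of diameters of planar sets removes the need for their Cauchy projection, density convolution estimates, and Wasserstein contraction.

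\subsection{Density bounds and conventions}

By \eqref{e.regularity}, $h$ has a density $\rho$ with $\rho(x) \leq \frac{L}{2\beta} \P(|h - x| < \beta)$. This probability is at most $4 \beta^2 / x^2$, trivially if $|x| \leq 2 \beta$ and by \eqref{e.moment} otherwise. Thus the density $x^{-2} \rho(1/x)$ of $1/h$ is at most $2 L \beta$. It follows that, for Borel sets $B \subseteq \C$,
\begin{equation}
\label{e.density}
\P(h \in B) \leq L \beta^{-1} \diam B \quad \mbox{and} \quad \P(1/h \in B) \leq 2 L \beta \diam B.
\end{equation}
Apart from Theorem \ref{t.criterion}, only \eqref{e.moment} and \eqref{e.density} are used. The potential need not be centered.

From now on
\begin{equation*}
\tau = \beta^{1/8}
\end{equation*}
is assumed small in terms of $(K,L)$, and $C$ stands for constants determined by $(K,L)$ whose values can change from line to line. Sums over $k$ run from $1$ to $K$.

\section{The elliptic and parabolic cases}

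This section proves Theorem \ref{t.green} when $K |w|^2 \geq 1 - 3\tau$. Define
\begin{equation*}
y_k = \Im g_k, \qquad Y = y_1 + \cdots + y_K + \eta, \qquad N = \E \frac{1}{y_0}, \qquad M = \E \frac{|g_0 - w|^2}{y_0}.
\end{equation*}
The imaginary part of \eqref{e.selfconsistent} is
\begin{equation}
\label{e.imaginary}
y_0 = |g_0|^2 Y.
\end{equation}
In particular $1/y_0 \leq \eta^{-1} (K \eta^{-1} + |h| + |z|)^2$, so $N$ and $M$ are finite.

The first lemma says that independent variables which are close to a common random variable are close to a constant.

\begin{lemma}
\label{l.constant}
Let $v_k = f(g_k)$, $0 \leq k \leq K$, be integrable, where $f : \H \to \C$ is Borel. If $\theta$ is any complex random variable and
\begin{equation*}
D = \E \sum_k y_k |v_k - \theta|^2,
\end{equation*}
then
\begin{equation*}
\E |v_0 - \E v_0| \leq 2 \sqrt{ND} \quad \mbox{and} \quad \E |v_0 - \theta| \leq 5 \sqrt{ND}.
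\end{equation*}
\end{lemma}

\begin{proof}
Cauchy--Schwarz gives $\E |v_k - \theta| \leq \sqrt{ND}$ for $k = 1, 2$. Since $v_1$ and $v_2$ are independent copies of $v_0$, Jensen's inequality gives
\begin{equation*}
\E |v_0 - \E v_0| = \E |v_1 - \E v_0| \leq \E |v_1 - v_2| \leq 2 \sqrt{ND}.
\end{equation*}
Conclude using $|v_0 - \theta| \leq |v_0 - \E v_0| + |\E v_0 - v_1| + |v_1 - \theta|$.
\end{proof}

The next lemma is concentration under the reweighted measure. It holds for every $z \in \H$.

\begin{lemma}
\label{l.weighted}
$M \leq C \beta^{2/3} N$.
\end{lemma}

\begin{proof}
Take $v_k = (g_k - w)/y_k$ and $\theta = u/Y$. By \eqref{e.difference} and \eqref{e.imaginary},
\begin{equation}
\label{e.rotation}
\bar g_0 v_0 = w \theta.
\end{equation}
Hence $y_0 |v_0|^2 = |w|^2 Y |\theta|^2$, and so
\begin{equation}
\label{e.energy}
\E Y |\theta|^2 = |w|^{-2} M \geq K M = \E \sum_k y_k |v_k|^2.
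\end{equation}
Expand the square and use $\sum_k y_k v_k = Y \theta - h$ and $\sum_k y_k \leq Y$ to obtain
\begin{equation*}
\sum_k y_k |v_k - \theta|^2 \leq \sum_k y_k |v_k|^2 - Y |\theta|^2 + 2 h \Re \theta.
\end{equation*}
Take expectations. By \eqref{e.energy}, Cauchy--Schwarz, and $\E (h^2/Y) \leq \E (h^2/y_1) \leq \beta^2 N$,
\begin{equation*}
D \leq 2 \E |h \theta| \leq 2 \beta |w|^{-1} \sqrt{NM}.
\end{equation*}
Now compute
\begin{equation*}
M \leq \E |(\bar g_0 - w) v_0| = |w| \, \E |\theta - v_0| \leq 5 |w| \sqrt{ND} \leq C \beta^{1/2} N^{3/4} M^{1/4},
\end{equation*}
using $|g_0 - w| \leq |\bar g_0 - w|$ for $g_0, w \in \H$ in the first step, \eqref{e.rotation} in the second, and Lemma \ref{l.constant} in the third. Since $M$ is finite, the lemma follows.
\end{proof}

A second application of Lemma \ref{l.constant} removes the weight.

\begin{lemma}
\label{l.elliptic}
If $K |w|^2 \geq 1 - 3\tau$, then $\P(|g_0 - w| > \tau |w|) \leq C \tau^{1/2} |w|$.
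\end{lemma}

\begin{proof}
Take $v_k = 1/y_k$ and $\theta = K/Y$. Expanding the square gives
\begin{equation*}
\sum_k y_k |v_k - \theta|^2 \leq \sum_k \frac{1}{y_k} - \frac{K^2}{Y}.
\end{equation*}
By \eqref{e.imaginary}, the inequality $|g_0|^2 \geq |w|^2 - 2 |g_0 - w|$, and Cauchy--Schwarz,
\begin{equation*}
\E \frac{1}{Y} = \E \frac{|g_0|^2}{y_0} \geq |w|^2 N - 2 \sqrt{NM}.
\end{equation*}
Lemma \ref{l.weighted} now gives $D \leq K (1 - K|w|^2) N + C \beta^{1/3} N \leq C \tau N$. If $\mathcal E$ is the event $|g_0 - w| > \tau |w|$, then Markov's inequality and Lemma \ref{l.constant} give
\begin{equation*}
N \P(\mathcal E) \leq \E \frac{1_{\mathcal E}}{y_0} + \E \left| \frac{1}{y_0} - N \right| \leq \frac{M}{\tau^2 |w|^2} + C \tau^{1/2} N.
\end{equation*}
Conclude using $M \leq C \tau^{16/3} N$ and $|w|^2 \geq 1/(2K)$.
\end{proof}

\section{The hyperbolic case}

This section proves Theorem \ref{t.green} under the standing hypothesis $K |w|^2 \leq 1 - 3\tau$. In terms of the relative errors $\xi_k = (g_k - w)/(\tau w)$ and $\zeta = w u / \tau$, equation \eqref{e.difference} becomes
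\begin{equation}
\label{e.relative}
\frac{1}{\xi_0} = \frac{1}{\zeta} - \tau, \quad \mbox{where } \zeta = w^2 \sum_k \xi_k + \frac{w h}{\tau}.
\end{equation}

Call a complex random variable $\xi$ \emph{tame} if
\begin{equation}
\label{e.small}
\E \min \{ |\xi|, 1 \} \leq 2 K \tau^2
\end{equation}
and, for every Borel subset $B$ of the closed unit disk,
\begin{equation}
\label{e.spread}
\P(1/\xi \in B) \leq \tau^3 |w| \diam B.
\end{equation}
Here $1/0 = \infty$, so the constant $0$ is tame. Taking $B$ to be the whole disk gives
\begin{equation}
\label{e.tail}
\P(|\xi| \geq 1) \leq 2 \tau^3 |w|.
\end{equation}

The recursion preserves tameness. The reason is that a large value of $\zeta$ is usually due to a single summand, and one can integrate over that summand first.

\begin{lemma}
\label{l.tame}
If $\xi_1, \dots, \xi_K$ are any tame variables such that $\xi_1, \dots, \xi_K, h$ are independent, then the variable $\xi_0$ defined by \eqref{e.relative} is tame.
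\end{lemma}

\begin{proof}
Since $h$ has a density, $\zeta \notin \{ 0, 1/\tau \}$ almost surely and $\xi_0$ is well defined.

Step 1. From $1/|\zeta| \leq 1/|\xi_0| + \tau$, obtain
\begin{equation}
\label{e.lipschitz}
\min \{ |\xi_0|, 1 \} \leq (1 + \tau) |\zeta|.
\end{equation}
Use this on the event that $|\xi_1|, \dots, |\xi_K| < 1$, and bound the probability of the complement by \eqref{e.tail}. Since $\E |h| \leq \tau^8$, the result is
\begin{equation*}
\E \min \{ |\xi_0|, 1 \} \leq (1 + \tau) \big( (1 - 3\tau) 2 K \tau^2 + \tau^7 \big) + 2 K \tau^3 \leq 2 K \tau^2.
\end{equation*}
This is \eqref{e.small}.

Step 2. Fix $B$ as in \eqref{e.spread} and let $\mathcal E$ be the event $1/\xi_0 \in B$. By \eqref{e.relative}, any two values $\zeta, \zeta'$ compatible with $\mathcal E$ satisfy
\begin{equation}
\label{e.twovalues}
|\zeta - \zeta'| \leq |\zeta \zeta'| \diam B.
\end{equation}
Let $\mathcal E_0$ be the part of $\mathcal E$ where $|w h| \geq \tau^2 |\zeta|$. Freeze $\xi_1, \dots, \xi_K$. Any two values $h, h'$ for which $\mathcal E_0$ occurs satisfy
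\begin{equation*}
\left| \frac1h - \frac1{h'} \right| = \frac{\tau |\zeta - \zeta'|}{|w h h'|} \leq \tau^{-3} |w| \diam B.
\end{equation*}
Thus \eqref{e.density} gives $\P(\mathcal E_0) \leq 2 L \tau^5 |w| \diam B$.

Step 3. For $1 \leq k \leq K$, let $\mathcal E_k$ be the part of $\mathcal E \setminus \mathcal E_0$ where $|\xi_k|$ is maximal among $|\xi_1|, \dots, |\xi_K|$. On this event, \eqref{e.lipschitz} and $|wh| < \tau^2 |\zeta|$ give
\begin{equation*}
\frac{1 - \tau}{1 + \tau} \leq (1 - \tau) |\zeta| \leq |w|^2 \sum_{j=1}^K |\xi_j| \leq (1 - 3 \tau) |\xi_k|.
\end{equation*}
Hence $|\xi_k| \geq 1$. It follows that $|\xi_j| \leq |\xi_k| \min \{ |\xi_j|, 1 \}$ for $1 \leq j \leq K$, and so
\begin{equation*}
(1 - \tau) |\zeta| \leq |w|^2 \Lambda_k |\xi_k|, \quad \mbox{where } \Lambda_k = 1 + \sum_{1 \leq j \leq K, \, j \neq k} \min \{ |\xi_j|, 1 \}.
\end{equation*}
Freeze all of $\xi_1, \dots, \xi_K, h$ except $\xi_k$, which also freezes $\Lambda_k$. By \eqref{e.twovalues}, any two values $\xi_k, \xi_k'$ for which $\mathcal E_k$ occurs satisfy
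\begin{equation*}
\left| \frac1{\xi_k} - \frac1{\xi_k'} \right| = \frac{|\zeta - \zeta'|}{|w^2 \xi_k \xi_k'|} \leq \frac{|w|^2 \Lambda_k^2}{(1 - \tau)^2} \diam B \leq \frac{1 - \tau}{K} \Lambda_k^2 \diam B,
\end{equation*}
using $K |w|^2 \leq 1 - 3 \tau \leq (1 - \tau)^3$ in the last step. These reciprocals lie in the closed unit disk, so \eqref{e.spread} for $\xi_k$ gives
\begin{equation*}
\P(\mathcal E_k) \leq \frac{1 - \tau}{K} (\E \Lambda_k^2) \, \tau^3 |w| \diam B.
\end{equation*}
Since $1 \leq \Lambda_k \leq K$, the bound \eqref{e.small} gives $\E \Lambda_k^2 \leq 1 + (K+1) \E (\Lambda_k - 1) \leq 1 + C \tau^2$. Summing over $\mathcal E_0, \dots, \mathcal E_K$, obtain
\begin{equation*}
\P(\mathcal E) \leq (1 - \tau + C \tau^2) \, \tau^3 |w| \diam B.
\end{equation*}
As $\tau$ is small, $\xi_0$ satisfies \eqref{e.spread}.
\end{proof}

It remains to switch on the potential one generation at a time.

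\begin{lemma}
\label{l.hyperbolic}
If $K |w|^2 \leq 1 - 3\tau$, then $\P(|g_0 - w| > \tau |w|) \leq 2 \tau^3 |w|$.
\end{lemma}

\begin{proof}
Let $V_n$ equal $V$ at distance less than $n$ from $p$ and vanish elsewhere. Let $g^{(n)}$ be the value of $g_0$ for the potential $V_n$. Then $g^{(0)} = w$, and $g^{(n+1)}$ is given by \eqref{e.selfconsistent} in terms of $h$ and $K$ independent copies of $g^{(n)}$. By Lemma \ref{l.tame} and induction, every $(g^{(n)} - w)/(\tau w)$ is tame and so satisfies \eqref{e.tail}.

Since $A$ is bounded, the function $\psi = G^{p_0}_z(\cdot, p)$ has $V \psi \in \ell^2$. The resolvent identity then gives $|g^{(n)} - g_0| \leq \eta^{-1} \| (V - V_n) \psi \| \to 0$. Conclude by Fatou's lemma.
\end{proof}

\section{Delocalization}

\begin{proof}[Proof of Theorem \ref{t.green}]
Every $z \in \H$ falls under Lemma \ref{l.elliptic} or Lemma \ref{l.hyperbolic}, and $\tau = \beta^{1/8}$.
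\end{proof}

As in \cite{DS}, the passage to the Lyapunov exponent uses a weak $L^1$ bound. Given $g_1, \dots, g_K$, the event $|g_0| > t$ confines $h$ to a disk of radius $1/t$. Thus \eqref{e.density} gives
\begin{equation}
\label{e.weak}
\P(|g_0| > t) \leq \frac{2L}{\beta t} \quad \mbox{for } t > 0.
\end{equation}

\begin{lemma}
\label{l.lyapunov}
For all $z \in \H$, $\big| \lambda_z - \log |w_z| \big| \leq C \beta^{1/17}$.
\end{lemma}

\begin{proof}
Let $X_k = |g_k - w|/|w|$. By \eqref{e.difference} and $|w| < 1$,
\begin{equation*}
|g_0 / w| \leq 1 + X_0 \quad \mbox{and} \quad |w / g_0| = |1 - w u| \leq (1 + |h|) \prod_{k=1}^K (1 + X_k).
\end{equation*}
Hence $|\lambda_z - \log |w|| \leq \beta + K \E \log (1 + X_0)$. Put $T = \beta^{-2} |w|^{-1}$ and compute
\begin{equation*}
\E \log (1 + X_0) = \int_0^\infty \frac{\P(X_0 > t)}{1 + t} \,dt \leq \beta^{1/8} + C \beta^{1/16} |w| \log (1 + T) + \frac{C}{\beta |w| T},
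\end{equation*}
using Theorem \ref{t.green} for $\beta^{1/8} \leq t \leq T$ and \eqref{e.weak} for $t > T$. Since $|w| \log (1/|w|) \leq 1$, the right side is at most $C \beta^{1/16} |\log \beta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.spectral}]
The solution of \eqref{e.w} extends continuously to real energies, with
\begin{equation}
\label{e.modulus}
|w_E| = \begin{cases}
K^{-1/2} & \mbox{if } |E| \leq 2 \sqrt K \\
2 \big( |E| + \sqrt{E^2 - 4K} \big)^{-1} & \mbox{otherwise.}
\end{cases}
\end{equation}
The second expression is strictly decreasing in $|E|$ and equals $1/K$ at $|E| = K+1$. So there is a $\gamma > 0$ determined by $(K,\ep)$ with $\log |w_E| \geq \gamma - \log K$ for $|E| < K+1-\ep$.

For almost every such $E$, the boundary value $G^p_{E + i0}(q,q)$ exists almost surely. By \eqref{e.weak}, the positive part of $\log |G^p_{E + i \eta}(q,q)|$ is uniformly integrable as $\eta \to 0$. Fatou's lemma and Lemma \ref{l.lyapunov} give
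\begin{equation*}
\E \log |G^p_{E + i0}(q,q)| \geq \limsup_{\eta \to 0} \lambda_{E + i \eta} \geq \gamma - C \beta^{1/17} - \log K.
\end{equation*}
Once $C \beta^{1/17} < \gamma$, Theorem \ref{t.criterion} gives the absolutely continuous half. The pure point half is Aizenman's theorem, recalled as Lemma \ref{l.localization} below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c.dynamical}]
Take $\ep = (K + 1 - 2 \sqrt K)/2$. If $\beta < \ep$, then $\| H \| \leq 2 \sqrt K + \beta < K + 1 - \ep$. For small $\beta$, Theorem \ref{t.spectral} shows that all spectral measures of $H$ are absolutely continuous, and the Riemann--Lebesgue lemma applies.
\end{proof}

\appendix

\section{Localization}

The following result is quoted from \cite{A} in \cite{DS}. Aizenman's fractional moment argument is included only to confirm that two moments suffice and that the threshold is uniform in the law of $h$.

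\begin{lemma}[Aizenman \cite{A}]
\label{l.localization}
If $\beta$ is small in terms of $(K,L,\ep)$, then the spectrum of $H$ in $\{ |E| > K+1+\ep \}$ is almost surely pure point.
\end{lemma}

\begin{proof}
In this proof $C$ may also depend on $\ep$. Let $|E| > K + 1 + \ep$, $G = (H - z)^{-1}$, and $F = (A - z)^{-1}$. Since $F(q,r) = (-w)^{\operatorname{dist}(q,r)} w/(1 - w^2)$, formula \eqref{e.modulus} provides an $s \in (0,1)$ determined by $(K,\ep)$ such that $\sum_r |F(q,r)|^s \leq C$ for all small $\eta$.

For $a \in \C \setminus \{ 0 \}$, integrating \eqref{e.density} gives $\E |h - a|^{-s} \leq C \beta^{-s}$ and $\E |1/h - 1/a|^{-s} \leq C \beta^s$. Therefore
\begin{equation*}
\E \left| \frac{h}{h-a} \right|^s \leq C \min \left\{ 1 + \frac{|a|^s}{\beta^s}, \frac{\beta^s}{|a|^s} \right\} \leq \frac{C \beta^s}{(\beta + |a|)^s} \leq C \beta^s \, \E \frac{1}{|h-a|^s},
\end{equation*}
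using Jensen's inequality in the last step. By the rank one perturbation formula, $G(r,p) = b/(V(r) - a)$ with $a \neq 0$ and $b$ determined by the potential away from $r$. So $\E |V(r) G(r,p)|^s \leq C \beta^s m(r)$, where $m(r) = \E |G(r,p)|^s$. The identity $G = F + F V G$ now gives
\begin{equation*}
m(q) \leq |F(q,p)|^s + C \beta^s \sum_r |F(q,r)|^s m(r).
\end{equation*}
Since $m \leq \eta^{-s}$ and $\beta$ is small, iterating yields $\sum_q m(q) \leq C$. Thus $\E \| G \delta_p \|^s \leq C$, and monotone convergence shows that $\lim_{\eta \to 0} \| G \delta_p \| < \infty$ almost surely.

The Simon--Wolff criterion \cite{SW} states that, for an independent potential with a density, almost sure finiteness of this limit for almost every $E$ in an interval makes the spectral measure of $\delta_p$ almost surely pure point there. Apply it to every $p \in \T$.
\end{proof}

\end{document}
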